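\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\A{\mathcal{A}}

\begin{document}

\title[Sobolev embeddings and extrapolations via differences]{Sobolev embeddings, extrapolations, and a weighted inequality for differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'inguez and Tikhonov characterized the embedding $(\dot W^k_p(\R^d))_0\hookrightarrow L_{p^*,q}(\R^d)$, $k<d/p$, by two pointwise inequalities for rearrangements and two extrapolation estimates. We give a short, self-contained proof of their theorem for the full range of parameters, including $p=1$, and of its inhomogeneous versions on $\R^d$ and on Lipschitz domains. All the inequalities come from one estimate for first differences, which follows from Fubini's theorem and the inequalities of H\"older and Hardy--Littlewood. We use neither interpolation nor any previously known Sobolev inequality.
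\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k\in\N$, $1\le p<d/k$ and $p^*=dp/(d-kp)$. In its sharp form, Sobolev's theorem says that
\begin{equation}\label{Sob}
(\dot W^k_p(\R^d))_0\hookrightarrow L_{p^*,q}(\R^d)
\end{equation}
exactly when $q\ge p$. See Peetre \cite{Peetre} for $p>1$, and Alvino \cite{Alvino} and Poornima \cite{Poornima} for the endpoint $p=1$.

\subsection{Main results and observations}
The leading result of Dom\'inguez and Tikhonov \cite[Theorems 4.3 and 4.8]{DT} is that \eqref{Sob} is equivalent to each of the following statements, the last two for $p>1$:
\begin{itemize}
\item[$\cdot$] an Ulyanov--Kolyada type estimate of $f^*$ by the modulus of smoothness $\omega_k(f,t)_p$;
\item[$\cdot$] the Bourgain--Br\'ezis--Mironescu type bound $O((k-s)^{1/q})$, as $s\to k-$, for the norm of the embedding of $\dot B^s_{p,q}$ into $L_{dp/(d-sp),q}$ (cf. \cite{BBM,KMX});
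\item[$\cdot$] a pointwise estimate of $f^*$ by $|\nabla^kf|^{**}$;
\item[$\cdot$] a bound for the Lorentz--Sobolev embeddings with exponent $r$ which is uniform as $r\to p-$.
\end{itemize}
This is the result we reprove; see Theorems \ref{ThmMod} and \ref{ThmDer}. We also prove its inhomogeneous forms \cite[Theorems 4.1, 4.2, 4.6 and 4.7]{DT}, one of which needs a small correction (Remark \ref{RemDer}). At no extra cost, the argument covers \cite[Theorems 4.14--4.16 and 4.18]{DT}. The other results of \cite{DT}, in particular those on the critical and supercritical cases, are not treated here.

Put $w_t(u)=\min\{1,tu^{-1/d}\}$. The whole proof rests on the inequality
\begin{equation}\label{KeyIntro}
\|w_t\,Vf^*\|_{L_p(0,\infty)}\lesssim\sup_{|h|\le t}\|V(\Delta_hf)^*\|_{L_p(0,\infty)},
\end{equation}
valid for non-increasing weights $V$ that do not decay too fast. Its two sides have the same form, so it can be applied $k$ times in succession, each difference contributing a factor $w_t$. The choice $V=1$ then gives the estimate by moduli of smoothness. The choice $p=1$, $V(u)=\min\{1,(v/u)^\beta\}$, with $t\to0$, gives the estimate by derivatives. The two extrapolation bounds follow by integration.

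\subsection{Methodology}
The proof in \cite{DT} takes \eqref{Sob} as known, including the case $p=1$, and transfers it to $K$-functionals. These are identified by Holmstedt's formula \cite{Holmstedt}, the Johnen--Scherer theorem \cite{JS} and the DeVore--Scherer theorem \cite{DS}. For the homogeneous spaces the last theorem has to be reproved, by means of sharp maximal functions and an extension operator. The converse implications use a limit formula from \cite{KMX} and the optimality theory of \cite{EKP}. The interpolation approach is developed further in \cite{GOTT}. Elementary proofs of Sobolev embeddings into Lorentz spaces are known \cite{Tartar,MP}, but inserting them in this scheme does not remove the $K$-functionals. Here none of these tools is needed, and \eqref{Sob} comes out as a consequence.

Several of our ingredients are old. For $V=1$, inequality \eqref{KeyIntro} is essentially Kolyada's estimate \cite{Kolyada}, which is the closest earlier work. It was used in \cite{KL} to study limiting embeddings of first order. Lemma \ref{LemSet} is the averaging argument of Coulhon and Saloff-Coste \cite{CSC}. Passing from sets to functions through level sets is the method of Federer--Fleming and Maz'ya (see \cite{Mazya}, and \cite{MMP} for its use with rearrangements). The function $\psi$ in Lemma \ref{LemKey} plays the role of the power of $|f|$ in the Gagliardo--Nirenberg argument. Iteration of first-order inequalities for derivatives is studied systematically in \cite{CPS}. Identity \eqref{Kemp} is a variant of Kemperman's identity \cite[Chapter 5, Lemma 4.11]{BS}, and the integration in \eqref{Fub} is taken from \cite{DT}. What we add is the weighted form \eqref{KeyIntro}, its proof by a choice of $\psi$ depending on the distribution function of $f$, and its iteration at a fixed scale $t$.

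\subsection{Structure of the paper}
Section \ref{SecNot} fixes the notation. Inequality \eqref{KeyIntro} and its consequences are proved in Section \ref{SecAux}, and the characterizations in Section \ref{SecMain}. Appendix \ref{SecApp} contains a localization argument that is needed only for domains.

\section{Notation and definitions}\label{SecNot}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain with $|\Omega|=1$, and $\X\in\{\R^d,\Omega\}$. Constants implied by $\lesssim$ and $\asymp$ may depend on $d,k,p,q,q_0,q_1,\beta$, on $\Omega$, and on the cone $\Gamma$ introduced below. They never depend on $f,t,v,s,r$ or on the weight $V$. For an interval $I\subset(0,\infty)$ and $0<q\le\infty$ we write
\[
\|\phi\|_{q;I}=\Big(\int_I|\phi(u)|^q\frac{du}{u}\Big)^{1/q},\qquad \|\phi\|_q=\|\phi\|_{q;(0,\infty)}.
\]
Here and below such integrals are read as suprema when $q=\infty$.

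For a measurable function $f$ on an open set $G$, let $f^*$ be its non-increasing rearrangement, equal to zero beyond $|G|$, and let $f^{**}(u)=u^{-1}\int_0^uf^*$. We write $f\in S_0(G)$ if $f$ is finite a.e. and $|\{|f|>\lambda\}|<\infty$ for every $\lambda>0$. The Lorentz quasi-norm is $\|f\|_{L_{r,q}}=\|u^{1/r}f^*(u)\|_q$. For a non-increasing weight $V\ge0$ we set
\[
\|f\|_{\Lambda_p(V)}=\Big(\int_0^\infty(V(u)f^*(u))^p\,du\Big)^{1/p}.
\]

Let $T_hf(x)=f(x+h)$ and $\Delta_h=T_h-I$. The modulus of smoothness is
\[
\omega_k(f,t)_{p;\X}=\sup_{|h|\le t}\|\Delta_h^kf\|_{L_p(\X_{kh})},\qquad \X_{kh}=\{x:[x,x+kh]\subset\X\}.
\]

The function spaces are those of \cite{DT}. With $|\nabla^lf|=\sum_{|\alpha|=l}|D^\alpha f|$, the space $W^kL_{r,q}(\X)$ has the quasi-norm $\sum_{l=0}^k\||\nabla^lf|\|_{L_{r,q}}$. The space $(V^kL_{r,q}(\R^d))_0$ consists of the $k$ times weakly differentiable $f$ with $|\nabla^lf|\in S_0(\R^d)$ for $l<k$ and with finite quasi-norm $\||\nabla^kf|\|_{L_{r,q}}$. For $q=r$ we write $W^k_r$ and $(V^k_r)_0$. For $0<s<k$,
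\begin{align*}
\|f\|_{\dot B^s_{p,q}(\R^d),k}&=\|t^{-s}\omega_k(f,t)_{p;\R^d}\|_q,\\
\|f\|_{B^s_{p,q}(\X),k}&=c_{s,k,q}\|f\|_{L_p(\X)}+\|t^{-s}\omega_k(f,t)_{p;\X}\|_{q;(0,1)},
\end{align*}
where
\begin{equation}\label{c}
c_{s,k,q}=\|t^{-s}\min\{1,t^k\}\|_q=\Big(\frac{k}{(k-s)sq}\Big)^{1/q},\qquad c_{s,k,\infty}=1.
\end{equation}
Finally, $(\dot W^k_p(\R^d))_0$ and $\dot B^s_{p,q}(\R^d)$ are the completions of $C_0^\infty(\R^d)$ under $\||\nabla^kf|\|_{L_p}$ and $\|f\|_{\dot B^s_{p,q},k}$. As usual, their elements are identified with functions by taking limits in a Lorentz space. The inequalities for smooth functions that justify this are among those proved below.

\section{Auxiliary results}\label{SecAux}

\subsection{Elementary facts}
From \cite[Chapter 2]{BS} we use the Hardy--Littlewood inequality $\int|fg|\le\int_0^\infty f^*g^*$, the formula $ug^{**}(u)=\sup_{|E|\le u}\int_E|g|$, and the bound $(g_1+\dots+g_N)^*(Nu)\le\sum_ig_i^*(u)$. Since $V$ is non-increasing, the last bound gives
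\begin{equation}\label{Tri}
\|g_1+\dots+g_N\|_{\Lambda_p(V)}\le N^{1/p}\sum_i\|g_i\|_{\Lambda_p(V)}.
\end{equation}
If $f$ is $k$ times weakly differentiable, then
\begin{equation}\label{Taylor}
\Delta_h^kf(x)=\int_{[0,1]^k}\big((h\cdot\nabla)^kf\big)\big(x+(\theta_1+\dots+\theta_k)h\big)\,d\theta
\end{equation}
for a.e. $x$ such that $[x,x+kh]$ lies in the domain of $f$. In particular, $\omega_k(f,t)_{p;\X}\lesssim t^k\||\nabla^kf|\|_{L_p(\X)}$.

The functional $\|\cdot\|_q^{\min\{1,q\}}$ is subadditive, and $g^{**}(u)\le\sum_{j\ge1}2^{-j}g^*(2^{-j}u)$. This gives Hardy's inequality
\begin{equation}\label{Hardy}
\|u^{1/r}g^{**}(u)\|_q\le C\|g\|_{L_{r,q}},\qquad 0<q\le\infty,
\end{equation}
with $C$ bounded as long as $r>1$ stays away from $1$.

\subsection{A weighted inequality for differences}
Let $\Gamma$ be a non-empty open convex cone in $\R^d$, let $\Gamma_t=\{h\in\Gamma:|h|<t\}$, and let $G$ be an open set with $G+\Gamma\subset G$. Except in Appendix \ref{SecApp}, only the case $G=\Gamma=\R^d$ is used. Recall that $w_t(u)=\min\{1,tu^{-1/d}\}$.

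\begin{lem}\label{LemSet}
If $E\subset\R^d$ has finite measure $m$ and $t>0$, then
\[
m\,w_t(m)\lesssim\fint_{\Gamma_t}|\{x\in E:x+h\notin E\}|\,dh.
\]
\end{lem}

\begin{proof}
Assume $m>0$ and call the integrand $\delta(h)$. A chain $x,x+h,\dots,x+nh$ that starts in $E$ and ends outside $E$ must leave $E$ at some step. Hence $\delta(nh)\le n\delta(h)$. By Fubini's theorem, $\int_{\R^d}(m-\delta(h))\,dh=m^2$. Let $n$ be the least positive integer with $|\Gamma_{nt}|\ge2m$, so that $n\lesssim1/w_t(m)$. Then
\[
n\fint_{\Gamma_t}\delta\ge\fint_{\Gamma_{nt}}\delta\ge m-\frac{m^2}{|\Gamma_{nt}|}\ge\frac m2.\qedhere
\]
\end{proof}

For $\beta\ge0$, let $\A_\beta$ be the class of non-increasing functions $V:[0,\infty)\to(0,1]$ such that $u^\beta V(u)$ is non-decreasing. If $V\in\A_\beta$, then $w_tV\in\A_{\beta+1/d}$.

\begin{lem}\label{LemKey}
Let $p\ge1$, $\beta+1/d<1/p$ and $V\in\A_\beta$. For $f\in S_0(G)$ and $t>0$,
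\[
\|f\|_{\Lambda_p(w_tV)}\lesssim\sup_{h\in\Gamma_t}\|\Delta_hf\|_{\Lambda_p(V)}.
\]
\end{lem}

\begin{proof}
Replacing $f$ by $\min\{(|f|-1/n)_+,n\}$ does not increase $|\Delta_hf|$. By monotone convergence we may therefore assume that $f\ge0$ and that $J:=\|f\|_{\Lambda_p(w_tV)}$ is finite. Write $\sigma=w_tV$ and $\mu(\lambda)=|\{f\ge\lambda\}|$, and define
\[
\psi(\lambda)=\big[\lambda\,\sigma(\mu(\lambda))\big]^{p-1}V(\mu(\lambda))\quad(\lambda>0),\qquad\psi(0)=0.
\]
Since $\mu$, $\sigma$ and $V$ are non-increasing, $\psi$ is non-decreasing.

As $\sigma\in\A_{\beta+1/d}$ and $p(\beta+1/d)<1$, we have $\int_0^m\sigma^p\lesssim m\sigma(m)^p$ for all $m$. We apply this, then Lemma \ref{LemSet} to the sets $\{f\ge\lambda\}$, and then Fubini's theorem and the monotonicity of $\psi$:
\begin{align*}
J^p&=p\int_0^\infty\lambda^{p-1}\int_0^{\mu(\lambda)}\sigma(u)^p\,du\,d\lambda
\lesssim\int_0^\infty\psi(\lambda)\,\mu(\lambda)\,w_t(\mu(\lambda))\,d\lambda\\
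&\lesssim\fint_{\Gamma_t}\int_0^\infty\psi(\lambda)\,|\{x\in G:f(x+h)<\lambda\le f(x)\}|\,d\lambda\,dh\\
&\le\fint_{\Gamma_t}\int_G\psi(f(x))\,|\Delta_hf(x)|\,dx\,dh.
\end{align*}
The rearrangement of $\psi\circ f$ is $\psi\circ f^*$ a.e. Also $\mu(f^*(u))\ge u$ whenever $f^*(u)>0$, so $\psi\circ f^*\le(\sigma f^*)^{p-1}V$. By the Hardy--Littlewood and H\"older inequalities, the last integral over $G$ is at most
\[
\int_0^\infty(\sigma f^*)^{p-1}\,V(\Delta_hf)^*\,du\le J^{p-1}\|\Delta_hf\|_{\Lambda_p(V)}.
\]
If $J\ne0$, divide by $J^{p-1}$.
\end{proof}

\begin{prop}\label{PropKey}
Let $k\in\N$, $p\ge1$, $\beta+k/d<1/p$ and $V\in\A_\beta$. For $f\in S_0(G)$ and $t>0$,
\[
\|f\|_{\Lambda_p(w_t^kV)}\lesssim\sup_{h\in\Gamma_t}\|\Delta_h^kf\|_{\Lambda_p(V)}.
\]
\end{prop}

\begin{proof}
Put $\tau=t/k$, so that $w_t\le kw_\tau$. Differences with steps in $\Gamma$ preserve $S_0(G)$. Applying Lemma \ref{LemKey} with the weights $w_\tau^{k-1}V,\dots,w_\tau V,V$ in turn, we get
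\[
\|f\|_{\Lambda_p(w_t^kV)}\lesssim\sup_{h_1,\dots,h_k\in\Gamma_\tau}\|\Delta_{h_1}\cdots\Delta_{h_k}f\|_{\Lambda_p(V)}.
\]
For $D\subset\{1,\dots,k\}$ let $a_D=\sum_{j\notin D}h_j$ and $b_D=\sum_{j\in D}h_j/j$. Then
\begin{equation}\label{Kemp}
\Delta_{h_1}\cdots\Delta_{h_k}=\sum_{l=0}^k(-1)^l\binom kl\prod_{j=1}^k\big(T_{h_j}-T_{lh_j/j}\big)=\sum_{D\ne\emptyset}(-1)^{|D|}T_{a_D}(I-T_{b_D})^k.
\end{equation}
The first equality holds because the product vanishes for $l=1,\dots,k$. The second follows by expanding the product and summing over $l$. Since $b_D\in\Gamma_t$ and $G+a_D\subset G$, an application of \eqref{Tri} finishes the proof.
\end{proof}

We need two special cases. For $k<d$, write
\[
Rf(v)=\frac1v\int_0^vu^{-k/d}f^*(u)\,du,\qquad\text{so that}\quad Rf(v)\ge v^{-k/d}f^*(v).
\]

\begin{cor}\label{Cor}
Let $f\in S_0(G)$.
\begin{enumerate}[\upshape(i)]
\item If $1\le p<d/k$, then
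\begin{equation}\label{A}
\|f\|_{\Lambda_p(w_t^k)}\lesssim\sup_{h\in\Gamma_t}\|\Delta_h^kf\|_{L_p(G)},\qquad t>0.
\end{equation}
\item If $0<\beta<1-k/d$, $f$ is $k$ times weakly differentiable and $g=|\nabla^kf|$, then
\begin{equation}\label{B}
Rf(v)\lesssim\int_1^\infty y^{-\beta}g^{**}(vy)\,dy,\qquad v>0.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $V=1$ in Proposition \ref{PropKey}. For (ii), take $p=1$ and $V(u)=\min\{1,(v/u)^\beta\}$. By Fubini's theorem,
\[
\|F\|_{\Lambda_1(V)}=\beta v\int_1^\infty y^{-\beta}F^{**}(vy)\,dy
\]
for every $F$. By \eqref{Taylor}, $(\Delta_h^kf)^{**}\lesssim t^kg^{**}$ for $h\in\Gamma_t$. Therefore
\[
\int_0^v\min\{t^{-k},u^{-k/d}\}f^*(u)\,du\le t^{-k}\|f\|_{\Lambda_1(w_t^kV)}\lesssim v\int_1^\infty y^{-\beta}g^{**}(vy)\,dy,
\]
and we let $t\to0$.
\end{proof}

\subsection{Test functions}
Fix a ball $B\subset\X$ with $|B|\le1$. All the converse implications will be reduced to the following standard example.

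\begin{lem}\label{LemTest}
Let $1\le p<d/k$ and $0<q_0,q_1\le\infty$. If
\begin{equation}\label{Test}
\|f\|_{L_{p^*,q_1}}\lesssim\|f\|_{W^kL_{p,q_0}}\qquad\text{for all }f\in C_0^\infty(B),
\end{equation}
then $q_0\le q_1$.
\end{lem}

\begin{proof}
We may assume $B=B(0,\rho)$. Take a smooth $\varphi$ supported in $\{\rho/2<|x|<\rho\}$ and equal to $1$ on a set of measure $c>0$. Let
\[
f_N(x)=\sum_{j=0}^{N-1}2^{jd/p^*}\varphi(2^jx).
\]
The summands have disjoint supports. Hence $f_N^*(u)\gtrsim u^{-1/p^*}$ for $c2^{-Nd}<u<c$. Since $d/p^*+k=d/p$, we also have $|\nabla^lf_N(x)|\lesssim\min\{|x|^{-d/p},2^{Nd/p}\}\chi_B(x)$ for $l\le k$. So \eqref{Test} yields $N^{1/q_1}\lesssim N^{1/q_0}$ for all $N$.
\end{proof}

\section{Subcritical embeddings}\label{SecMain}

\subsection{Characterizations by moduli of smoothness}

\begin{thm}\label{ThmMod}
Let $k\in\N$, $1\le p<d/k$ and $0<q\le\infty$. Then conditions {\upshape(i)--(iv)} are equivalent.
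\begin{enumerate}[\upshape(i)]
\item $(\dot W^k_p(\R^d))_0\hookrightarrow L_{p^*,q}(\R^d)$.
\item For all $f\in L_p(\R^d)+(\dot W^k_p(\R^d))_0$ and $t>0$,
\begin{equation}\label{Mod}
\Big(\int_0^{t^d}f^*(u)^p\,du\Big)^{1/p}+t^k\Big(\int_{t^d}^\infty\big(u^{1/p^*}f^*(u)\big)^q\frac{du}u\Big)^{1/q}\lesssim\omega_k(f,t)_{p;\R^d}.
\end{equation}
\item For all $s<k$ close to $k$ and $f\in\dot B^s_{p,q}(\R^d)$, with $C$ independent of $s$,
\[
\|f\|_{L_{\frac{dp}{d-sp},q}(\R^d)}\le C(k-s)^{1/q}\|f\|_{\dot B^s_{p,q}(\R^d),k}.
\]
\item $q\ge p$.
\end{enumerate}
\end{thm}

The inhomogeneous version has the same proof.

\begin{thm}\label{ThmModInh}
Let $\X\in\{\R^d,\Omega\}$. Theorem \ref{ThmMod} stays valid when $(\dot W^k_p(\R^d))_0$, $\dot B^s_{p,q}(\R^d)$ and the Lorentz spaces on $\R^d$ are replaced by $W^k_p(\X)$, $B^s_{p,q}(\X)$ and the Lorentz spaces on $\X$, and \eqref{Mod} is required for $f\in L_p(\X)$ with the right-hand side
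\[
\min\{1,t^k\}\|f\|_{L_p(\X)}+\omega_k(f,t)_{p;\X}.
\]
\end{thm}

\begin{rem}
For $q\ge p$, the proof gives the inequalities in (ii) and (iii) of Theorem \ref{ThmMod} for every $f\in S_0(\R^d)$ and every $s\in(0,k)$.
\end{rem}

\begin{proof}[Proof of Theorems \ref{ThmMod} and \ref{ThmModInh}]
In either theorem, let $M(f,t)$ be the right-hand side in (ii) and let $\|f\|_{s}^{B}$ be the Besov quasi-norm in (iii). Then
\begin{equation}\label{BM}
\|f\|_s^B\asymp\|t^{-s}M(f,t)\|_q.
\end{equation}
This is the definition in the homogeneous case. In the inhomogeneous case it follows from \eqref{c} and $\omega_k(f,t)_{p;\X}\le2^k\|f\|_{L_p(\X)}$.

(iv) $\Longrightarrow$ (ii): Put $J=\|f\|_{\Lambda_p(w_t^k)}$. We have $J\lesssim M(f,t)$, by \eqref{A} for $f\in S_0(\R^d)$ and by Proposition \ref{PropDom}(i) for $f\in L_p(\Omega)$. The first term in \eqref{Mod} is at most $J$. Let $\phi(u)=u^{1/p}w_t(u)^kf^*(u)$. Then $\|\phi\|_p=J$, and $\|\phi\|_\infty\le J$ because $w_t^kf^*$ is non-increasing. Hence $\|\phi\|_q\le J$ for $q\ge p$. The second term in \eqref{Mod} equals $\|\phi\|_{q;(t^d,\infty)}$, so the inequality follows.

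(ii) $\Longrightarrow$ (i): Divide by $t^k$, use \eqref{Taylor} and let $t\to0$. In the homogeneous case we do this for $f\in C_0^\infty(\R^d)$ and pass to the completion. With $q=p$, this also shows that $(\dot W^k_p(\R^d))_0\subset S_0(\R^d)$, so the previous step covers all the functions named in (ii).

(ii) $\Longrightarrow$ (iii): For $q<\infty$, Fubini's theorem gives
\begin{equation}\label{Fub}
\int_0^\infty t^{(k-s)q}\int_{t^d}^\infty\big(u^{1/p^*}f^*(u)\big)^q\frac{du}u\frac{dt}t=\frac1{(k-s)q}\|f\|^q_{L_{\frac{dp}{d-sp},q}}.
\end{equation}
By (ii) and \eqref{BM}, the left-hand side is $\lesssim(\|f\|_s^B)^q$. For $q=\infty$, interchange the two suprema instead. The inequality again passes from $C_0^\infty(\R^d)$ to the completion.

(i) or (iii) $\Longrightarrow$ (iv): By Lemma \ref{LemTest}, it suffices to verify \eqref{Test} with $q_0=p$ and $q_1=q$. This is immediate from (i). Assume (iii) and let $f\in C_0^\infty(B)$. Since $M(f,t)\lesssim\min\{1,t^k\}\|f\|_{W^k_p}$, we obtain from \eqref{BM} that
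\[
\|f\|_{L_{\frac{dp}{d-sp},q}}\lesssim(k-s)^{1/q}c_{s,k,q}\|f\|_{W^k_p}.
\]
The factor $(k-s)^{1/q}c_{s,k,q}$ stays bounded as $s\to k-$, and Fatou's lemma gives \eqref{Test}.
\end{proof}

\subsection{Characterizations by derivatives}
Write $r^*=dr/(d-kr)$. We allow two secondary indices. The choice $q_0=p$, $q_1=q$ gives \cite[Theorems 4.6--4.8]{DT}, and the choice $q_1=p^*$ gives \cite[Theorems 4.14--4.16]{DT}.

\begin{thm}\label{ThmDer}
Let $k\in\N$, $1<p<d/k$ and $0<q_0,q_1\le\infty$. Then conditions {\upshape(i)--(iv)} are equivalent.
\begin{enumerate}[\upshape(i)]
\item $(V^kL_{p,q_0}(\R^d))_0\hookrightarrow L_{p^*,q_1}(\R^d)$.
\item For all $f\in(V^k_1(\R^d))_0+(V^kL_{p,q_0}(\R^d))_0$ and $t>0$,
\[
\Big(\int_t^\infty\Big(v^{1/p-1}\int_0^vu^{-k/d}f^*(u)\,du\Big)^{q_1}\frac{dv}v\Big)^{1/q_1}\lesssim\Big(\int_t^\infty\big(v^{1/p}|\nabla^kf|^{**}(v)\big)^{q_0}\frac{dv}v\Big)^{1/q_0}.
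\]
\item The embeddings $(V^kL_{r,q_0}(\R^d))_0\hookrightarrow L_{r^*,q_1}(\R^d)$ hold with uniformly bounded norms for $r<p$ close to $p$.
\item $q_0\le q_1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{ThmDerInh}
Let $\X\in\{\R^d,\Omega\}$. Theorem \ref{ThmDer} stays valid when the embeddings in {\upshape(i)} and {\upshape(iii)} are replaced by $W^kL_{r,q_0}(\X)\hookrightarrow L_{r^*,q_1}(\X)$, with $r=p$ and $r\to p-$ respectively, and {\upshape(ii)} is replaced by
\begin{equation}\label{DerInh}
\|v^{1/p}Rf(v)\|_{q_1;(t,|\X|)}\lesssim\sum_{l=0}^k\|v^{1/p}|\nabla^lf|^{**}(v)\|_{q_0;(t,|\X|)}
\end{equation}
for $f\in W^k_1(\X)+W^kL_{p,q_0}(\X)$ and $0<t<|\X|/2$. If $\X=\Omega$ and $q_0=q_1$, then \eqref{DerInh} holds for all $t\in(0,1)$.
\end{thm}

\begin{rem}\label{RemDer}
In \cite[Theorems 4.6 and 4.14]{DT}, inequality \eqref{DerInh} on $\Omega$ is stated for all $t\in(0,1)$. When $q_0<q_1$, the parameter $t$ has to stay away from $1$. Indeed, for $f\equiv1$ the two sides behave like $(1-t)^{1/q_1}$ and $(1-t)^{1/q_0}$ as $t\to1-$.
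\end{rem}

\begin{proof}[Proof of Theorems \ref{ThmDer} and \ref{ThmDerInh}]
Let $g=|\nabla^kf|$ in the homogeneous case and $g=\sum_{l\le k}|\nabla^lf|$ otherwise. Fix $p_0\in(1,p)$ and $\beta\in(1-1/p,1-k/d)$, and put $\varepsilon=\beta+1/p-1>0$. Inequality \eqref{B} holds for all the functions under consideration, by Corollary \ref{Cor} on $\R^d$ and by Proposition \ref{PropDom}(ii) on $\Omega$.

(iv) $\Longrightarrow$ (i), (ii), (iii): For $p_0\le r\le p$ set $\Phi(v)=v^{1/r}Rf(v)$ and $H(v)=v^{1/r}g^{**}(v)$. Both $Rf$ and $g^{**}$ are averages of non-increasing functions, so $\Phi$ and $H$ vary by a bounded factor on each interval $[v,2v]$. Thus \eqref{B} gives
\[
\Phi(2^it)\lesssim\sum_{j\ge0}2^{-j\varepsilon}H(2^{i+j}t),\qquad i\ge0.
\]
Take $\ell_{q_0}$ quasi-norms in $i$ and use $\ell_{q_0}\hookrightarrow\ell_{q_1}$. We obtain, uniformly in $r$ and $t$,
\begin{equation}\label{Tail}
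\|\Phi\|_{q_1;(t,\infty)}\lesssim\|H\|_{q_0;(t,\infty)}.
\end{equation}
Since $\Phi(v)\ge v^{1/r^*}f^*(v)$, letting $t\to0$ and using \eqref{Hardy} gives
\[
\|f\|_{L_{r^*,q_1}}\lesssim\|g\|_{L_{r,q_0}},\qquad p_0\le r\le p.
\]
This proves (i) and (iii).

On $\R^d$, (ii) follows from \eqref{Tail} with $r=p$. On $\Omega$ we have $g^{**}(v)=g^{**}(1)/v$ for $v\ge1$, whence
\[
\|H\|_{q_0;(1,\infty)}\lesssim g^{**}(1)\lesssim\|H\|_{q_0;(1/2,1)}.
\]
So \eqref{Tail} gives \eqref{DerInh} for $t<1/2$. For $1/2\le v<1$, inequality \eqref{B} yields $Rf(v)\lesssim g^{**}(1)\le g^{**}(v)$. This gives \eqref{DerInh} for $1/2\le t<1$ when $q_0=q_1$.

(i), (ii) or (iii) $\Longrightarrow$ (iv): Each of the three conditions implies \eqref{Test}, so Lemma \ref{LemTest} applies. For (i) this is clear. In (ii), let $t\to0$ and use \eqref{Hardy}. In (iii), note that $\|g\|_{L_{r,q_0}}\le\|g\|_{L_{p,q_0}}$ for $f\in C_0^\infty(B)$, because $|B|\le1$. Then let $r\to p-$ and use Fatou's lemma.
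\end{proof}

\appendix
\section{Localization on Lipschitz domains}\label{SecApp}

\begin{prop}\label{PropDom}
\begin{enumerate}[\upshape(i)]
\item If $1\le p<d/k$, $f\in L_p(\Omega)$ and $t>0$, then
\[
\|f\|_{\Lambda_p(w_t^k)}\lesssim\min\{1,t^k\}\|f\|_{L_p(\Omega)}+\omega_k(f,t)_{p;\Omega}.
\]
\item If $0<\beta<1-k/d$ and $f\in W^k_1(\Omega)$, then \eqref{B} holds with $g=\sum_{l\le k}|\nabla^lf|$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $x_0\in\overline\Omega$ is the center of a ball $B(x_0,4\rho)$ in which $\Omega$ coincides with a set $G$ of one of two types. Either $G=\R^d$, and we take $\Gamma=\R^d$. Or, after a rotation, $G=\{x_d>\gamma(x')\}$ with $\gamma$ an $L$-Lipschitz function on $\R^{d-1}$, and we take $\Gamma=\{h_d>L|h'|\}$. In both cases $G+\Gamma\subset G$.

Cover $\overline\Omega$ by finitely many of the balls $B(x_0,\rho)$ and take a subordinate smooth partition of unity. By \eqref{Tri}, which also applies to $vRf(v)$, it suffices to estimate $F=\eta f$ for a single $\eta\in C_0^\infty(B(x_0,\rho))$. We regard $F$ as a function on $G$, equal to zero outside $B(x_0,\rho)$. Since $|\nabla^kF|\lesssim g$, part (ii) follows from \eqref{B} applied to $F$.

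In (i) we may assume $t\le\rho/k$, since $\|f\|_{\Lambda_p(w_t^k)}\le\|f\|_{L_p(\Omega)}$. Let $h\in\Gamma_t$, $U=G\cap B(x_0,2\rho)$ and $n=\lfloor\rho/(kt)\rfloor$, so that $n\asymp1/t$. For $x\in U$ the segment $[x,x+2knh]$ lies in $\Omega$, and $\Delta_h^kF$ vanishes on $G\setminus U$. By \eqref{A} and Leibniz's formula
\[
\Delta_h^k(\eta f)=\sum_{j=0}^k\binom kj(\Delta_h^jf)\,T_{jh}\Delta_h^{k-j}\eta,
\]
it is enough to prove the Marchaud type inequality
\begin{equation}\label{March}
t^{k-j}\|\Delta_h^jf\|_{L_p(U)}\lesssim t^k\|f\|_{L_p(\Omega)}+\omega_k(f,t)_{p;\Omega},\qquad0\le j\le k.
\end{equation}

This is clear for $j=k$, so let $j<k$. Fix $x\in U$ and put
\[
a_m=f(x+mh),\qquad S=\sum_{0\le i<kn}|\Delta_h^kf(x+ih)|.
\]
Let $P$ be the polynomial of degree less than $k$ with $P(m)=a_m$ for $0\le m<k$. The sequence $a_m-P(m)$ begins with $k$ zeros and has the same $k$-th differences as $a_m$. Summing $k$ times gives $|a_m-P(m)|\le(kn)^{k-1}S$ for $0\le m\le kn$. Let $Q(y)=P(ny)$. All norms on polynomials of degree less than $k$ are equivalent, so
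\[
n^j|\Delta_h^jf(x)|=n^j|\Delta_{1/n}^jQ(0)|\le\max_{[0,k]}|Q^{(j)}|\lesssim\sum_{l=0}^{k-1}|Q(l)|\lesssim\sum_{l=0}^{k-1}|f(x+lnh)|+n^{k-1}S.
\]
Taking $L_p(U)$ norms, we find
\[
n^j\|\Delta_h^jf\|_{L_p(U)}\lesssim\|f\|_{L_p(\Omega)}+n^k\omega_k(f,t)_{p;\Omega}.
\]
Multiplying by $t^k$ gives \eqref{March}.
\end{proof}

\end{document}
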